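\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}

\begin{document}

\noindent{\Large\bfseries The asymptotic number of 0/1-polytopes}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
We show that there are asymptotically
\[
\frac{2^{2^d}}{2^d\,d!}
\]
combinatorial types of $d$-dimensional $0/1$-polytopes, and we compute the second term. The previous lower bound was roughly the square root of this number. We also show that almost every $0/1$-polytope is projectively unique, and that its graph determines it, up to a symmetry of the cube, among all $0/1$-polytopes of its dimension.

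\section{Introduction}

A $0/1$-polytope is the convex hull of a subset of $\{0,1\}^d$. In his lectures on the subject, Ziegler asks how many inequivalent ones there are \cite[Section 1.3]{Ziegler}, and their enumeration is among the basic problems about the cube listed by Zong \cite[Problem 5.1]{Zong}. Let $c(d)$ be the number of combinatorial types in dimension $d$. Sarangarajan and Ziegler \cite[Proposition 8 and its proof]{Ziegler} showed that
\[
\frac{2^{2^{d-1}-4}}{2^{d-1}(d-1)!}\le c(d)\le 2^{2^d}.
\]
The growth is thus doubly exponential, but these bounds determine $\log c(d)$ only up to a factor of two. We know of no later improvement of the lower bound. Our first result closes the gap.

\begin{theorem}\label{thm:types}
As $d\to\infty$, we have $c(d)\sim 2^{2^d}/(2^d\,d!)$. More precisely, there is a constant $\eta>0$ such that
\[
c(d)=\frac1{2^d\,d!}\left(2^{2^d}-\frac{d(d-1)(3d-4)}{6}\,2^{\frac34 2^d}+O\big(2^{(\frac34-\eta)2^d}\big)\right).
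\]
\end{theorem}

The denominator is the order of the symmetry group of the cube. The analogous asymptotic holds for the number $c(d,n)$ of types with $n$ vertices, even when $n$ is only linear in $d$.

\begin{theorem}\label{thm:vertices}
Fix $\varepsilon>0$. As $d\to\infty$, uniformly for $(2+\varepsilon)d\le n\le 2^d-d$,
\[
c(d,n)\sim\frac1{2^d\,d!}\binom{2^d}{n}.
\]
\end{theorem}

Both theorems say that the face lattice usually remembers how the polytope sits in the cube. This can be strengthened in two directions: one can forget all faces except the edges, or one can allow realizations with arbitrary real coordinates. Here ``almost every'' refers to a proportion $1-o(1)$ of the subsets of $\{0,1\}^d$.

\begin{theorem}\label{thm:graphs}
The number of non-isomorphic graphs of $d$-dimensional $0/1$-polytopes is asymptotic to $2^{2^d}/(2^d\,d!)$. For almost every $0/1$-polytope $P\subset\R^d$, the only $0/1$-polytopes in $\R^d$ whose graphs are isomorphic to that of $P$ are the images of $P$ under symmetries of the cube.
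\end{theorem}

\begin{theorem}\label{thm:proj}
Almost every $0/1$-polytope $P$ is projectively unique: every convex polytope combinatorially equivalent to $P$ is projectively equivalent to $P$.
\end{theorem}

Small examples point the other way. The $3$-cube is not projectively unique, and Ziegler \cite[Section 1.2]{Ziegler} shows that combinatorial equivalence, affine equivalence, congruence and equivalence under cube symmetries are four different relations on $0/1$-polytopes.

The idea of recognizing the coordinate faces inside the face lattice is due to Sarangarajan and Ziegler. They do this by requiring the polytope to contain a whole facet of the cube, which costs half of the exponent. We use instead the partitions of the vertex set into two faces. In the graph these are not visible, and we recover Hamming distances by counting common neighbors. Projective uniqueness comes from a local-to-global argument for the hyperplanes supporting the coordinate faces.

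Other counting results concern the finest of the four relations, equivalence under cube symmetries. Aichholzer \cite{Aichholzer} enumerated these classes in dimension five, Chen and Guo \cite{ChenGuo} completed the count in dimension six, and Morales \cite{Morales} proved that most classes are not normal. Graphs of random $0/1$-polytopes have been studied for their density \cite{KR} and their expansion \cite{CDLS,GT}. For constructions of projectively unique polytopes, see Adiprasito and Ziegler \cite{AZ}.

\section{Counting combinatorial types}

Throughout, $d$ is large, $Q=\{0,1\}^d$ and $N=2^d$. The group $G$, of order $2^d\,d!$, is generated by the permutations of the coordinates and the \emph{switches} $x_i\mapsto 1-x_i$. A \emph{subcube} is a subset of $Q$ obtained by fixing some coordinates; the remaining coordinates are its \emph{directions}. We use the Chernoff bounds for binomial and hypergeometric variables \cite[Section 2.1]{JLR}, and ``with high probability'' means with probability $1-o(1)$.

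We identify a polytope, and each of its faces, with its vertex set. A set $S\subset Q$ is \emph{spanning} if its affine hull is $\R^d$. Every $d$-dimensional $0/1$-polytope is affinely equivalent, by a coordinate projection, to a spanning subset of $Q$.

A \emph{splitting} of $S$ is an unordered partition of $S$ into two non-empty faces. A spanning set has $d$ distinct \emph{coordinate splittings}, given by the values of $x_1,\dots,x_d$. We call it \emph{rigid} if it has no others.

\subsection{The ingredients}

The first ingredient reduces combinatorial equivalence to the study of splittings.

\begin{lemma}\label{lem:split}
Let $S\subset Q$ be spanning and let $\phi:S\to T\subset Q$ be a combinatorial equivalence. Then the coordinates of $\phi$ are indicator functions of parts of $d$ distinct splittings of $S$. In particular, if $S$ is rigid then $T=gS$ for some $g\in G$.
\end{lemma}

\begin{proof}
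The set $T$ has dimension $d$, so its $d$ coordinate splittings are distinct. Their preimages under $\phi$ are splittings of $S$.
\end{proof}

The second is Erd\H os's solution of the Littlewood--Offord problem \cite{Erdos}.

\begin{lemma}\label{lem:erdos}
A hyperplane whose equation involves exactly $k\ge1$ variables contains at most $\binom{k}{\lfloor k/2\rfloor}2^{-k}N$ points of $Q$. This bound is non-increasing in $k$ and is at most $N/\sqrt k$.
\end{lemma}

We will also use the reason behind it: after switches which make the coefficients positive, the solutions in $\{0,1\}^k$ form an antichain, and Sperner's theorem applies.

The third is a count of $G$-orbits by the standard method.

\begin{lemma}\label{lem:orbits}
The number of $G$-orbits of subsets of $Q$ is
\[
\frac1{|G|}\Big(2^N+d(d-1)2^{3N/4}+O(2^{2N/3})\Big).
\]
The number of orbits of $n$-element subsets is $(1+o(1))\binom Nn/|G|$, uniformly for $d\le n\le N-d$.
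\end{lemma}

\begin{proof}
By Burnside's lemma, we need to count the sets preserved by each $g\neq1$. Let $f$ be the number of fixed points of $g$ in $Q$. If the underlying permutation has $d-r$ cycles, then $f=2^{-r}N$ when every cycle carries an even number of switches, and $f=0$ otherwise. Such a permutation is a product of $r$ transpositions. So at most $(d(d-1))^r$ elements have $f=2^{-r}N$, with equality for $r=0,1$.

The element $g$ preserves at most $2^{(N+f)/2}$ sets, with equality for involutions. The $d(d-1)$ elements with $f=N/2$ are involutions, and all other $g\ne1$ have $f\le N/4$. This gives the first claim.

For the second, we may take complements and assume $n\le N/2$. For any $s>0$ and $\ell\ge2$ we have $1+s^\ell\le(1+s^2)^{\ell/2}$. The proportion $\rho(g)$ of $n$-sets preserved by $g$ therefore satisfies
\[
\rho(g)\le\binom Nn^{-1}s^{-n}(1+s)^f(1+s^2)^{(N-f)/2}.
\]
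First take $s=n/(N-n)$ and put $p=n/N$. Then $\binom Nn s^n(1+s)^{-N}$ is the largest point probability of a binomial variable of mean $n$, which is at least $1/(4n)$ by Markov's inequality. Hence
\[
\rho(g)\le 4n\big(1-2p(1-p)\big)^{N/4}\le 4ne^{-n/4}.
\]
If $n>d^2$, this sums to $o(1)$ over all $g\ne1$. If $n\le d^2$, it sums to $o(1)$ over the $e^{O(\log^2d)}$ non-trivial elements with $f>N/d^2$. For the remaining elements take $s=d^2n/N$. Since $\binom Nn\ge(N/n)^n$,
\[
\rho(g)\le d^{-2n}\exp\big(n+d^4n^2/(2N)\big)\le2(e/d^2)^d=o(1/|G|).\qedhere
\]
\end{proof}

\subsection{The main proof}

We prove Theorem \ref{thm:types}. Call a family of subsets of $Q$ \emph{negligible} if it has $O(2^{(3/4-\eta)N})$ members for some constant $\eta>0$. Factors of size $2^{o(N)}$ do not affect this notion. Both $|G|$ and the number of affine subspaces spanned by points of $Q$ are of that size. The following families are therefore negligible, and we discard them:
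\begin{itemize}
\item the sets which are not spanning;
\item the sets whose projection to some $50$ coordinates has fewer than $\frac34\,2^{50}$ points;
\item the sets covered by two hyperplanes, one of which involves more than $25$ variables.
\end{itemize}
In the last case, Lemma \ref{lem:erdos} shows that the affine hulls of the two pieces contain at most $N/5+N/2$ points of $Q$ in total.

The second term of the theorem comes from the two sets
\[
C_2=\{x\in Q:x_1+x_2\le1\},\qquad C_3=\{x\in Q:1\le x_1+x_2+x_3\le2\}.
\]
They are the products of a cube with a triangle and with an octahedron, and both have $3N/4$ points. On $C_k$, the affine function
\[
x_0=k-1-(x_1+\dots+x_k)
\]
takes the values $0$ and $1$, so it defines an \emph{extra splitting}. We call the $4\binom dk$ images of $C_k$ under $G$ the \emph{cylinders of type $k$}. A set contained in two different cylinders has already been discarded.

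\medskip
\noindent\emph{Claim. If $S$ has not been discarded, then every non-coordinate splitting of $S$ is induced by the extra splitting of a cylinder containing $S$.}
\medskip

Let $H$ and $H'$ be supporting hyperplanes which cut out the two parts. Each involves at least $2$ and at most $25$ variables. Choose $50$ coordinates including all of these, and let $\bar S$ be the set of points of $Q$ which agree on these coordinates with some point of $S$. Then $|\bar S|\ge3N/4$. Moreover $H$ and $H'$ support $\bar S$ and split it into parts $A$ and $B$, say with $|A|\ge|B|$.

Since $|A|\ge3N/8$, Lemma \ref{lem:erdos} shows that $H$ involves two, three or four variables. In each case the corresponding antichain has maximal size, so it is a middle layer. Up to $G$, the equation of $H$ is thus one of
\[
x_1+x_2=1,\qquad x_1+x_2+x_3=1,\qquad x_1+x_2+x_3+x_4=2.
\]
Recall that $\bar S$ lies on one side of $H$. In the first case $\bar S$ is a cylinder of type $2$ with its extra splitting. The third case is impossible, as it gives $|\bar S|\le11N/16$.

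In the second case $|A|=|B|=3N/8$, and $B$ lies in $\{x_1+x_2+x_3\ge2\}$ because the other side of $H$ is too small. The same three cases now apply to $H'$, so we may assume that it involves three variables and that $B=H'\cap Q$. If $x_3$, say, were not among these variables, then $B$ would lie in $\{x_1=x_2=1\}$, which is too small. Hence the projection of $B$ to the first three coordinates consists of three of the points $110,101,011,111$, pairwise differing in two coordinates. These are the first three, so $\bar S=C_3$ and the claim follows.

\medskip
Thus a remaining set which lies in no cylinder is rigid, and its combinatorial class is one $G$-orbit. A remaining set $S\subset C_k$ has exactly $d+1$ splittings, given by $x_0,x_1,\dots,x_d$. Let $\psi_i:\R^d\to\R^d$ be the affine map whose coordinates are these functions with $x_i$ omitted. It is invertible exactly when $0\le i\le k$. By Lemma \ref{lem:split}, the class of $S$ is the union of the orbits of
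\[
\psi_0(S),\ \dots,\ \psi_k(S).
\]
These are $k+1$ distinct free orbits unless $S$ is invariant under a map $\psi_j^{-1}g\psi_i$ with $i\neq j$ or $g\ne1$. Such an affine map is not the identity, so it fixes at most $N/2$ points of $Q$. It therefore has at most $5N/8$ orbits contained in $C_k$, and preserves at most $2^{5N/8}$ subsets of $C_k$. We discard all these subsets and their $G$-images.

Each remaining set is equivalent to at most $4|G|$ sets. So the discarded family is still negligible after we enlarge it to a union of combinatorial classes. Up to a negligible error, the cylinders of type $k$ account for $4\binom dk2^{3N/4}/|G|$ orbits, and these merge in groups of $k+1$. Lemma \ref{lem:orbits} now gives
\[
|G|\,c(d)=2^N+\left(d(d-1)-\frac23\cdot4\binom d2-\frac34\cdot4\binom d3\right)2^{3N/4}+O\big(2^{(3/4-\eta)N}\big).
\]
The coefficient in brackets is $-d(d-1)(3d-4)/6$, which proves Theorem \ref{thm:types}.

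\subsection{Fixing the number of vertices}

By Lemmas \ref{lem:split} and \ref{lem:orbits}, Theorem \ref{thm:vertices} follows once we show that a uniformly random $n$-set $S$ is rigid with high probability, uniformly for $n\ge(2+\varepsilon)d$.

Draw its points $v_1,\dots,v_n$ without replacement. Put $m=\lceil n/2\rceil$, so that $m-d\ge\gamma n$ with $\gamma=\varepsilon/(4+2\varepsilon)$. Fix an integer $t$ with $t^{\gamma/2}\ge6$. We check that with high probability:
\begin{enumerate}
\item[(i)] no hyperplane involving more than $t$ variables contains $m$ points of $S$;
\item[(ii)] $S$ meets every subcube of codimension $t$;
\item[(iii)] no subcube of codimension $2$ contains $m$ points of $S$.
\end{enumerate}
For (i) we use an argument familiar from the singularity problem for random matrices \cite{KKS}. If (i) fails, there are index sets $J\subset I$ of sizes $d$ and $m$ such that the affine hull of $\{v_j:j\in J\}$ contains all $v_i$ with $i\in I$, and contains at most $N/\sqrt t$ points of $Q$. Conditioning on the points $v_j$ with $j\in J$ bounds the probability of this by $t^{-(m-d)/2}\le6^{-n}$. There are at most $3^n$ choices of $I$ and $J$. The failure probabilities of (ii) and (iii) are at most $(2d)^t(1-2^{-t})^n$ and $2d^2e^{-n/8}$.

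By (i) and (ii), $S$ is spanning. The larger part of a splitting is cut out by a supporting hyperplane, which involves at most $t$ variables by (i). By (ii), this hyperplane supports all of $Q$, so it meets $Q$ in a subcube. By (iii), that subcube has codimension one. Hence $S$ is rigid, and Theorem \ref{thm:vertices} is proved.

\section{Counting graphs}

From now on $S$ is a uniformly random subset of $Q$. Let $\Gamma_S$ be the graph of its convex hull; the words \emph{adjacent} and \emph{neighbor} always refer to this graph. \emph{Distance} means the Hamming distance $h$, which is the square of the Euclidean distance on $Q$. The \emph{parity} of a point is that of the sum of its coordinates.

We write $x^U$ for the point obtained from $x$ by switching the coordinates in $U$. We abbreviate this to $x^i$, $x^{ij}$ and so on, and use the same notation for sets of points. The smallest subcube containing $x$ and $y$ is $[x,y]$. Since $S\cap[x,y]$ is a face, it determines whether $x$ and $y$ are adjacent. In particular, points of $S$ at distance one are adjacent, and
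\begin{equation}\label{eq:square}
\text{$x,y\in S$ at distance two are non-adjacent if and only if $[x,y]\subset S$.}
\end{equation}
For $x\in Q$, set
\[
I_0(x)=\{i:x^i\notin S\},\qquad I_1(x)=\{i:x^i\in S\}.
\]
We call $x$ \emph{balanced} if both sets have at least $d/100$ elements. Finally, let
\[
\Lambda=\max_{m\ge0}\,d^m2^{-2^m},
\]
where $m$ ranges over the integers. This grows faster than any power of $d$.

\subsection{The ingredients}

The first lemma shows that the number of common neighbors detects short distances.

\begin{lemma}\label{lem:codegree}
With high probability the following hold.
\begin{enumerate}
\item[(a)] Any two points of $S$ at distance at least three have fewer than $\Lambda/\sqrt d$ common neighbors.
\item[(b)] If $w\notin S$ is balanced and $w^a,w^b\in S$, then $w^a$ and $w^b$ have at least $\Lambda/\sqrt d$ common neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
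(a) We first bound the probability of an edge by counting chambers, in the manner of \cite{KR}. Let $h(x,z)=k\ge2$. If $x$ and $z$ are adjacent vertices, then some affine function on $[x,z]$ vanishes at $x$ and $z$ and is positive on the rest of $S\cap[x,z]$. After a perturbation it has no other zero in $[x,z]$. It is odd about the center of this subcube, so it is negative at $2^{k-1}-1$ points, none of which is in $S$. The possible negative sets correspond to the chambers of $2^{k-1}-1$ hyperplanes in $\R^{k-1}$, so there are at most $2^{(k-1)^2}$ of them. For any fixed $Z\subset Q$, it follows that
\begin{equation}\label{eq:edge}
\Prob\big(x,z\text{ are adjacent vertices}\ \big|\ S\cap Z\big)\le2^{k^2-2^{k-1}+|Z\cap[x,z]|}.
\end{equation}
Let $K=\lceil\log_2d\rceil+3$. For $k>K$ and $Z=\varnothing$ the bound is at most $2^{-4d}$. So with high probability no edge joins points at distance more than $K$.

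Fix $x\in Q$ and two coordinates $a,b$. Let $U$ range over the sets of at most $K-2$ coordinates other than $a$ and $b$, and put $z_U=x^{U\cup\{a,b\}}$. Let $X$ be the number of $U$ for which $x$ and $z_U$ are adjacent vertices. We bound a high moment of $X$, as in \cite{JOR}. Expand $X^d$, and condition each factor on the subcubes $[x,z_U]$ of the preceding factors. These cover at most $d\,2^K\le16d^2$ points. Hence $\E X^d\le M^d$, where $M$ is the largest possible value of $\E(X\mid S\cap Z)$ with $|Z|\le16d^2$.

Given $Z$, record for each of its points the set of coordinates other than $a,b$ in which it differs from $x$. Let $\mathcal Z$ be the resulting family, and let $t(U)$ be the number of its members contained in $U$. By \eqref{eq:edge}, a set $U$ of size $m$ contributes at most
\[
\min\big(1,\ 2^{(m+2)^2-2^{m+1}+4t(U)}\big)
\]
to $\E(X\mid S\cap Z)$. We divide the sets $U$ into three classes.

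First suppose that $t(U)\ge2^m/8$. View the subsets of $U$ as a vector space over $\mathbb F_2$, and let $A$ consist of $\varnothing$ and the members of $\mathcal Z$ contained in $U$. Every vector in the span of $A$ is a sum of at most $23$ members of $A$. Otherwise the partial sums of lengths $0,3,\dots,24$ of a shortest expression would give nine disjoint translates of $A$. The span has codimension at most three, so it projects onto all but at most three coordinates, and contains a set missing at most three elements of $U$. Thus $U$ is a sum of at most $23$ members of $\mathcal Z$ and at most three singletons. There are $d^{O(1)}$ such sets.

Next suppose that $t(U)<2^m/8$ and that $U$ contains a member of $\mathcal Z$ of size at least four. There are at most $16d^{m-2}$ such sets of size $m$, and each contributes $O(2^{-2^m})$. The total is $O(K\Lambda/d^2)$.

All other sets have $t(U)\le(m+1)^3$, so those of size $m$ contribute at most
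\[
d^m\,2^{-2^{m+1}}\,2^{(m+2)^2+4(m+1)^3}.
\]
Note that $d^m2^{-2^{m+1}}\le\Lambda/d$. The displayed quantity is thus at most $\Lambda d^{-1+o(1)}$ when $m\le2\log_2\log_2d$. For larger $m$ we have $\log_2d<2^{m/2}$, and it is at most $1$.

Altogether $M\le\Lambda d^{-1+o(1)}$, so $\Prob(X\ge\Lambda d^{-2/3})\le d^{-d/4}$ by Markov's inequality. With high probability, therefore, $X<\Lambda d^{-2/3}$ for all $x,a,b$. Now suppose that $x$ and $y$ differ in three given coordinates. Any common neighbor differs from $x$ or from $y$ in at least two of these. So there are at most $6\Lambda d^{-2/3}$ common neighbors.

\smallskip
(b) Let $m$ attain the maximum defining $\Lambda$. Comparing consecutive terms shows that $m\to\infty$ and $2^{2^m}\le d^2$. Condition on the values of $S$ within distance one of $w$, and suppose that $w\notin S$ is balanced. For each $m$-set $U\subset I_0(w)$, put
\[
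A_U=\{w^V:V\subset U,\ 2\le|V|<m\}.
\]
Let $Y$ count the $U$ with $A_U\cap S=\varnothing$. Its mean satisfies
\[
\mu\ge\Big(\frac d{100m}\Big)^m2^{-2^m}=\Lambda d^{-o(1)}.
\]
Janson's inequality \cite[Theorem 2.14]{JLR} states that $\Prob(Y\le\mu/2)\le\exp(-\mu^2/(8\bar\Delta))$. Here $\bar\Delta$ is the sum of $\Prob((A_U\cup A_{U'})\cap S=\varnothing)$ over the ordered pairs with $A_U\cap A_{U'}\ne\varnothing$, including $U=U'$. Sorting these pairs by $j=|U\cap U'|$ gives
\[
\frac{\bar\Delta}{\mu^2}\le\sum_{j=2}^m\Big(\frac{100m^2}d\Big)^j2^{2^j}\le d^{-2+o(1)},
\]
where we use $2^{2^j}\le d^2$ for $j\ge4$. The points $w^U$ belong to $S$ independently of everything examined so far. So, except with probability $\exp(-d^{2-o(1)})$, at least $\mu/8$ of the points $z=w^U$ satisfy $S\cap[w,z]=\{z\}$. This bound can be summed over all $w$.

For such a point $z$ and any $w^a\in S$, the face $S\cap[w^a,z]$ is a pyramid with apex $z$. Hence $z$ is adjacent to $w^a$, and likewise to $w^b$.
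\end{proof}

The second lemma collects some simpler properties of a random set.

\begin{lemma}\label{lem:generic}
There is a constant $\kappa>0$ such that the following hold with high probability.
\begin{enumerate}
\item[(a)] Distinct unbalanced points of $Q$ are at distance more than $100$.
\item[(b)] Let $F$ be a subcube of dimension at most $12$, let $R\subset F$ and $x,y\in F$, and let $\alpha\in\{0,1\}$ satisfy $|I_\alpha(x)|,|I_\alpha(y)|\ge d/100$. Then there are at least $\kappa d^2$ quadruples of distinct coordinates $i,j\in I_\alpha(x)$ and $k,l\in I_\alpha(y)$, none a direction of $F$, such that
\[
S\cap F^V=R^V\quad\text{for all $V\subset\{i,j,k,l\}$ with $|V|\ge2$,}
\]
and such that any two quadruples share at most one coordinate.
\item[(c)] For every $g\in G\setminus\{1\}$ and either parity, at least $N/100$ points $u\in S$ of that parity satisfy $gu\notin S$.
\end{enumerate}
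\end{lemma}

\begin{proof}
(a) A point is unbalanced with probability at most $2^{1-0.9d}$. For two distinct points, these events depend on sets with at most two points in common. So both occur with probability $O(2^{-1.8d})$, and there are only $2^dd^{O(1)}$ pairs to consider.

(b) Condition on the values of $S$ within distance one of $F$. There are $\Omega(d^4)$ admissible quadruples, and each shares two or more coordinates with $O(d^2)$ others. Greedily choose $\Omega(d^2)$ which pairwise share at most one. They satisfy the displayed condition independently, each with probability $2^{-11|F|}$. The failure probability is thus $e^{-\Omega(d^2)}$, and there are $2^dd^{O(1)}$ choices of $F,R,x,y,\alpha$.

(c) The points of one parity span $\R^d$, so $g$ does not fix them all. They form an affine space over $\mathbb F_2$, so $g$ moves at least half of them. We can therefore choose $N/12$ disjoint pairs $\{u,gu\}$ with $u$ of this parity and $gu\ne u$. Each has the required property with probability $1/4$, independently. The failure probability is $e^{-\Omega(N)}$ for each $g$.
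\end{proof}

In (b), a given coordinate appears in at most $d$ quadruples. So, by removing $O(d)$ of them, we can make the sets $F^V$ with $\varnothing\ne V\subset\{i,j,k,l\}$ avoid any bounded number of given points. We use this repeatedly below.

Call $S$ \emph{typical} if it is spanning and satisfies the conclusions of Lemmas \ref{lem:codegree} and \ref{lem:generic}. This property is $G$-invariant and holds with high probability.

\begin{lemma}\label{lem:distance}
Let $S$ and $T$ be typical and let $\phi:\Gamma_S\to\Gamma_T$ be an isomorphism. If $x,y\in S$ are balanced and at even distance $r\le12$, then $h(\phi x,\phi y)$ is even and at most $r$.
\end{lemma}

\begin{proof}
Call two distinct vertices \emph{close} if they have at least $\Lambda/\sqrt d$ common neighbors. A \emph{chain} is a sequence of vertices in which consecutive ones are close. These notions are preserved by $\phi$, and close vertices are at distance at most two.

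Assume $r>0$. Apply Lemma \ref{lem:generic}(b) with $F=[x,y]$, with $\alpha=0$, and with $R$ the set of points of $F$ having the parity of $x$. We obtain $\Omega(d^2)$ distinct sequences
\[
x,\ x^{ik},\ \dots,\ y^{ik},\ y
\]
in $S$, each with $r/2+2$ steps of length two, whose middle part lies in $R^{ik}$. The square spanned by each step has a corner outside $S$, namely $x^i$, a point of $F^{ik}\setminus R^{ik}$, or $y^k$. By Lemma \ref{lem:generic}(a), we may assume that all these corners are balanced. The sequences are then chains, by Lemma \ref{lem:codegree}(b).

So there are $\Omega(d^2)$ chains with $r/2+2$ steps from $\phi x$ to $\phi y$. Each is described by at most $r+4$ switches, and a coordinate in which $\phi x$ and $\phi y$ agree is switched an even number of times. If $h(\phi x,\phi y)>r$, then at most one such coordinate is used, which allows only $O(d)$ chains. Hence $h(\phi x,\phi y)\le r$.

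In particular, consider balanced opposite corners of a square contained in $S$. Their images are at distance at most two, and are non-adjacent by \eqref{eq:square}. So the images are at distance exactly two. Now apply Lemma \ref{lem:generic}(b) with $R=F=[x,y]$ and $\alpha=1$. It provides a sequence of balanced points
\[
x,\ x^{ij},\ x^{ijkl},\ \dots,\ y^{ijkl},\ y^{kl},\ y
\]
in which consecutive points are opposite corners of a square contained in $S$. Therefore $h(\phi x,\phi y)$ is even.
\end{proof}

\subsection{The reconstruction}

Let $S$ and $T$ be typical and let $\phi:\Gamma_S\to\Gamma_T$ be an isomorphism. We show that $T\in GS$.

Let $W$ be the set of $x\in S$ such that $x$ is unbalanced for $S$ or $\phi x$ is unbalanced for $T$. A ball of radius $6$ contains at most three points of $W$. Indeed, it contains at most one unbalanced point, and by Lemma \ref{lem:distance} at most one balanced point of each parity has an unbalanced image. Double counting then gives $|W|=o(N)$.

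Fix a parity, and let $A$ be the set of points of $S\setminus W$ of that parity. By Lemma \ref{lem:distance}, applied to $\phi$ and to $\phi^{-1}$, the map $\phi$ preserves all distances up to $12$ between points of $A$. Write $A(z,\rho)$ for the set of points of $A$ within distance $\rho$ of $z\in Q$.

For all $a\neq b$, both $e_a+e_b$ and $e_a-e_b$ are differences of points of $A(z,5)$. To see this, choose a third coordinate $c$, and consider the squares $[z,z^{ab}]$ and $[z^c,z^{abc}]$. Since one of $I_0(x)$ and $I_1(x)$ always has at least $d/2$ elements, Lemma \ref{lem:generic}(b) applies to each square $F$, with $x=y$ and $R=F$. It gives a translate $F^{ij}\subset S\setminus W$. The two points of $A$ in this translate form a diagonal. Its direction is $e_a+e_b$ for one of the two squares and $e_a-e_b$ for the other.

In particular, $A(z,5)$ is spanning. So the restriction of $\phi$ to $A(z,6)$ extends to a unique Euclidean isometry $g_z$. If $h(z,z')=1$, then $g_z$ and $g_{z'}$ agree on $A(z,5)$ and are equal. Thus $\phi$ agrees on all of $A$ with a single isometry $g$.

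Each coordinate of $g$ is an affine function taking the values $0$ and $1$ on $A$. Its gradient $v$ is a unit vector, and all $v_a\pm v_b$ with $a\ne b$ are integers. The entries of $v$ are therefore all integers or all halves of odd integers. As $d>4$, this forces $v=\pm e_a$ for some $a$, and hence $g\in G$.

We obtain one element of $G$ for each parity. After replacing $T$ by one of its $G$-images, we may assume that $\phi$ fixes the even points of $S\setminus W$ and agrees with some $g\in G$ on the odd ones.

Suppose that $u\in S$ and $|I_1(u)|\ge d/100$. Lemma \ref{lem:generic}(b), with $F=R=\{u\}$, gives a square $\{u,u^i,u^j,u^{ij}\}\subset S$ with $u^i,u^j\notin W$. By \eqref{eq:square},
\begin{equation}\label{eq:member}
\text{if $\phi$ fixes $u^i$ and $u^j$, then $u\in T$.}
\end{equation}
So every balanced odd point $u\in S$ lies in $T$. It is then the image of a point of $W$ or of an odd point of $S\setminus W$, and in the second case $g^{-1}u\in S$. Thus $g^{-1}u\in S$ for all but $o(N)$ odd points $u\in S$. Lemma \ref{lem:generic}(c) gives $g=1$, so $\phi$ fixes all of $S\setminus W$.

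Now let $u\in S$ be arbitrary. If $|I_1(u)|\ge d/100$, then $u\in T$ by \eqref{eq:member}. Otherwise, Lemma \ref{lem:generic}(b) with $\alpha=0$ and Lemma \ref{lem:codegree}(b) give $\Omega(d^2)$ points $u^{ij}\in S\setminus W$ which are close to $u$. They are fixed by $\phi$, so they are within distance two of both $u$ and $\phi u$. Two distinct points of $Q$ have only $O(d)$ such points in common, so $u=\phi u\in T$. Hence $S\subset T$, and $S=T$ because $|S|=|T|$.

Distinct typical orbits therefore have non-isomorphic graphs. There are at least $(1-o(1))2^N/|G|$ typical orbits, so by Lemma \ref{lem:orbits} there are $o(2^N/|G|)$ other orbits. This gives the number of graphs. Each of the other orbits shares its graph with at most one typical orbit, and these account for $o(2^N)$ sets. The proof of Theorem \ref{thm:graphs} is complete.

\section{Projective uniqueness}

A \emph{frame} of size $k$ is a finite-dimensional real vector space $V$ together with $k$ pairs $(a_i,b_i)$ of linear forms. It is \emph{standard} if, after the forms are multiplied by positive scalars, the sum $y=a_i+b_i$ does not depend on $i$ and $y,a_1,\dots,a_k$ is a basis of $V^*$.

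For a subcube $F\subset\{0,1\}^k$, let $V_F$ be the common kernel of the forms $a_l$ such that $x_l=0$ on $F$ and the forms $b_l$ such that $x_l=1$ on $F$. The pairs indexed by the directions of $F$ restrict to a frame on $V_F$, which we call the \emph{induced frame}.

A frame of size $k$ \emph{realizes} a spanning set $R\subset\{0,1\}^k$ if $V$ is spanned by a cone over a polytope combinatorially equivalent to $R$, on which $a_i$ and $b_i$ are non-negative and vanish exactly on the faces corresponding to $R\cap\{x_i=0\}$ and $R\cap\{x_i=1\}$, respectively.

\subsection{The ingredients}

Both lemmas below use the following criterion. Suppose that $k\ge3$, that $\dim V=k+1$, and that $a_1,\dots,a_k$ are independent, with common kernel spanned by $v$. Suppose also that $b_i(v)=1$ for all $i$, and that
\begin{equation}\label{eq:standard}
b_i-b_j=\lambda_{ji}a_j-\lambda_{ij}a_i\quad\text{with $\lambda_{ij},\lambda_{ji}>0$, for all $i\ne j$.}
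\end{equation}
Adding these equations cyclically over three indices shows that $\lambda_{ij}=\lambda_i$ does not depend on $j$. Then $b_i+\lambda_ia_i$ does not depend on $i$, and the frame is standard.

\begin{lemma}\label{lem:spread}
A non-standard frame of size $k\ge3$ induces non-standard frames on at least $2^{k-3}$ pairwise disjoint subcubes of dimension three.
\end{lemma}

\begin{proof}
By induction, it suffices to show for $k\ge4$ that two opposite facets both carry non-standard frames. Suppose not. After exchanging some $a_l$ with $b_l$, we may assume that the frame induced on $\ker a_l$ is standard for every $l$.

Each $a_l$ is then non-zero, since it is non-zero on the other kernels. It follows that $\dim V=k+1$ and that the $a_i$ are independent. Let $v$ span their common kernel. Any two of the numbers $b_i(v)$ are non-zero and have the same sign, so we may normalize them all to be $1$.

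For $l\ne i,j$, standardness on $\ker a_l$ shows that $b_i-b_j$ is a combination of $a_i$, $a_j$ and $a_l$, with a negative coefficient on $a_i$ and a positive one on $a_j$. There are at least two choices of $l$, so the coefficient on $a_l$ is zero. This is \eqref{eq:standard}, so the frame is standard, a contradiction.
\end{proof}

\begin{lemma}\label{lem:prism}
Consider a frame of size three.
\begin{enumerate}
\item[(a)] If it realizes the prism $\{x\in\{0,1\}^3:x_i+x_j\le1\}$, then $a_i,b_i,a_j,b_j$ are linearly dependent.
\item[(b)] If it realizes $\{0,1\}^3$, and $a_i,b_i,a_j,b_j$ are linearly dependent for all $i\ne j$, then it is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\dim V=4$.

(a) The hyperplanes spanned by the three quadrilateral facets share a non-zero vector. This vector lies in the span of each of the three edges in which two such facets meet. Each of the four forms vanishes on one of these edges, so the four forms have a non-trivial common kernel.

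(b) The forms $a_1,a_2,a_3$ are independent and vanish at the vertex $v$ corresponding to the origin. Normalize so that $b_i(v)=1$. Evaluating a linear dependence at $v$ shows that it has the shape \eqref{eq:standard}, with real coefficients. Evaluating at a vertex where $b_i=a_j=0$ shows that $\lambda_{ij}>0$.
\end{proof}

We also need Warren's bound \cite{Warren}, in the version which allows zero signs \cite{Alon}: if $m\ge\ell$, then $m$ real polynomials of degree at most $D$ in $\ell$ variables take at most $(8eDm/\ell)^\ell$ sign patterns.

\subsection{The proof}

A frame of size $d$ on $\R^{d+1}$ is a $2d\times(d+1)$ matrix. Sort these frames into classes according to the signs of all square minors. By Warren's bound there are $2^{O(d^3)}$ classes.

The class determines the oriented matroid of the $2d$ forms, that is, the sign vectors which they take on $\R^{d+1}$ and the rank of each subfamily \cite[Chapter 3]{OM}. For every subcube of dimension three, it therefore determines whether the induced frame realizes $\{0,1\}^3$, and which of the induced forms are linearly dependent.

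Consider a class which contains a non-standard frame, and apply Lemma \ref{lem:spread} to that frame. On each of the resulting $2^{d-3}$ disjoint subcubes $F$, one of the hypotheses of Lemma \ref{lem:prism}(b) fails, and it fails throughout the class. By Lemma \ref{lem:prism}(a), there is then a set $R_F\subset F$, either $F$ itself or a prism, which is not realized by the frame induced on $F$ by any member of the class.

The probability that $S\cap F\ne R_F$ for all these $F$ is $(1-2^{-8})^{2^{d-3}}$. Summing over the classes, we find that with high probability:
\begin{enumerate}
\item[(i)] for every non-standard frame of size $d$ on $\R^{d+1}$, there is a subcube $F$ of dimension three such that $S\cap F$ has dimension three and is not realized by the induced frame.
\end{enumerate}
With high probability we also have:
\begin{enumerate}
\item[(ii)] for every subcube $F\ne Q$ of dimension at least three, some translate $F^i\ne F$ meets $S$.
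\end{enumerate}
Indeed, (ii) fails with probability at most $\sum_{j=3}^{d-1}\binom dj2^{-(2^j-1)(d-j)}=o(1)$.

Let $S$ be spanning and satisfy (i) and (ii). Let $P'\subset\R^d$ be any polytope combinatorially equivalent to it, and form the cone over $P'$ in $V=\R^{d+1}$. Choose supporting forms $a_i$ and $b_i$ for the faces corresponding to $S\cap\{x_i=0\}$ and $S\cap\{x_i=1\}$. This gives a frame which realizes $S$.

Suppose that a subcube $F$ and the face $S\cap F$ both have dimension three. By (ii) there are subcubes
\[
F=F_3\subset F_4\subset\dots\subset F_d=Q
\]
such that $F_j$ and $S\cap F_j$ both have dimension $j$. By downward induction, $V_{F_j}$ is the span of the face of the cone corresponding to $S\cap F_j$: at each step, the new form vanishes on a facet of the previous face but not on all of it. So the frame induced on $F$ realizes $S\cap F$.

By (i), the frame is therefore standard. After rescaling, $y=a_i+b_i$ does not depend on $i$. It is positive on $P'$, because exactly one of $a_i$ and $b_i$ vanishes at each vertex. The projective transformation
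\[
v\longmapsto\Big(\frac{a_1(v)}{y(v)},\dots,\frac{a_d(v)}{y(v)}\Big)
\]
sends each vertex of $P'$ to the corresponding point of $S$. This proves Theorem \ref{thm:proj}.

\subsection{Closing remarks}

\begin{remark}
The numbers of classes for all four of Ziegler's relations are asymptotic to $2^N/|G|$, since they lie between $c(d)$ and the number of $G$-orbits. The maps $\psi_i$ are affine, so the two-term formula of Theorem \ref{thm:types} also holds for affine equivalence. For equivalence under cube symmetries, Lemma \ref{lem:orbits} shows that the second term has the opposite sign.
\end{remark}

\begin{remark}
Theorem \ref{thm:vertices} fails for $n=d+1$, where the only type is the simplex. The lower end of its range is thus optimal up to a factor of $2+\varepsilon$. We do not know whether the conclusion holds for all $n$ between $(1+\varepsilon)d$ and $(2+\varepsilon)d$.
\end{remark}

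\begin{thebibliography}{99}

\bibitem{AZ} K. Adiprasito and G. M. Ziegler, Many projectively unique polytopes, \emph{Invent. Math.} 199 (2015), 581--652.

\bibitem{Aichholzer} O. Aichholzer, Extremal properties of 0/1-polytopes of dimension 5, in \emph{Polytopes---Combinatorics and Computation}, DMV Sem. 29, Birkh\"auser, 2000, 111--130.

\bibitem{Alon} N. Alon, Tools from higher algebra, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1749--1783.

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, \emph{Oriented Matroids}, second edition, Cambridge University Press, 1999.

\bibitem{ChenGuo} W. Y. C. Chen and P. L. Guo, Equivalence classes of full-dimensional 0/1-polytopes with many vertices, \emph{Discrete Comput. Geom.} 52 (2014), 630--662.

\bibitem{CDLS} M. Christoph, S. Diskin, L. Lichev and B. Sudakov, The Mihail--Vazirani conjecture and strong edge-expansion in random 0/1 polytopes, arXiv:2604.20589.

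\bibitem{Erdos} P. Erd\H os, On a lemma of Littlewood and Offord, \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{GT} H. Guo and I. Tomon, Random 0/1-polytopes expand rapidly, arXiv:2604.09520.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JOR} S. Janson, K. Oleszkiewicz and A. Ruci\'nski, Upper tails for subgraph counts in random graphs, \emph{Israel J. Math.} 142 (2004), 61--92.

\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{KR} V. Kaibel and A. Remshagen, On the graph-density of random 0/1-polytopes, in \emph{Approximation, Randomization, and Combinatorial Optimization}, Lecture Notes in Comput. Sci. 2764, Springer, 2003, 318--328.

\bibitem{Morales} S. Morales, Most $(0,1)$-polytopes are not normal, arXiv:2609.02778.

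\bibitem{Warren} H. E. Warren, Lower bounds for approximation by nonlinear manifolds, \emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.

\bibitem{Ziegler} G. M. Ziegler, Lectures on 0/1-polytopes, in \emph{Polytopes---Combinatorics and Computation}, DMV Sem. 29, Birkh\"auser, 2000, 1--41.

\bibitem{Zong} C. Zong, What is known about unit cubes, \emph{Bull. Amer. Math. Soc.} 42 (2005), 181--211.

\end{thebibliography}

\end{document}
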